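\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label={\upshape(\arabic*)}, nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ulim}{\lim\nolimits_{\mathcal{U}}}
\DeclareMathOperator{\dist}{dist}

\title{When do the strongly Haar meager sets form an ideal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Borel set $B$ in an abelian Polish group $G$ is \emph{Haar meager} if some continuous map from a nonempty compact metric space to $G$ pulls every translate of $B$ back to a meager set. It is \emph{strongly Haar meager} if the map can be taken to be injective. Elekes, Nagy, Po\'or and Vidny\'anszky separated these notions in $\Z^\omega$. They left open in which groups the notions differ, and also Darji's question whether the strongly Haar meager sets form a $\sigma$-ideal. We settle both problems. The two notions agree in $G$ if and only if every compact subset of $G$ lies in a locally compact subgroup. In every other abelian Polish group, including $\Z^\omega$ and all infinite-dimensional separable Banach spaces, we construct two strongly Haar meager $G_\delta$ sets whose union is not strongly Haar meager.
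\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 2013 Darji \cite{Da} proposed two Baire category versions of Christensen's Haar null sets. Both test a set against compact spaces, in one case arbitrary ones and in the other case subspaces of the group. Background on them can be found in \cite{BGJS,EN}.

\begin{definition}
Let $G$ be an abelian Polish group and $A\subseteq G$.
\begin{enumerate}
\item $A$ is \emph{Haar meager} if, for some Borel set $B\supseteq A$ and some continuous map $f$ from a nonempty compact metric space $K$ to $G$, all the sets $f^{-1}(B+g)$, $g\in G$, are meager in $K$. We call $f$ a \emph{witness function}.
\item $A$ is \emph{strongly Haar meager} if, for some Borel set $B\supseteq A$ and some nonempty compact $C\subseteq G$, all the sets $(B+g)\cap C$, $g\in G$, are meager in $C$. We call $C$ a \emph{witness set}.
\end{enumerate}
\end{definition}

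Strongly Haar meager sets are Haar meager, and the Haar meager sets form a $\sigma$-ideal \cite[Theorem 2.9]{Da}. Darji asked whether the two notions coincide \cite[Problem 2]{Da}. The answer depends on the group. A group is called \emph{hull-compact} if each of its compact subsets lies in a compact subgroup.

\begin{theorem}[Banakh--G\l\k{a}b--Jab\l o\'nska--Swaczyna {\cite[Theorem 5.13]{BGJS}}]\label{bgjs}
In a hull-compact abelian Polish group all Haar meager sets are strongly Haar meager.
\end{theorem}

\begin{theorem}[Elekes--Nagy--Po\'or--Vidny\'anszky {\cite[Theorem 1.8]{ENPV}}]\label{enpv}
Some Haar meager $G_\delta$ subset of $\Z^\omega$ fails to be strongly Haar meager.
\end{theorem}

It is remarked in \cite[Section 6]{ENPV} that Theorem~\ref{bgjs} extends to the groups in which every compact set lies in a \emph{locally} compact subgroup. The converse is announced there, without proof, for countable products of countable discrete groups. The general case is posed as \cite[Question 6.1]{ENPV}:

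\begin{question}[Elekes--Nagy--Po\'or--Vidny\'anszky]\label{qgroups}
In which abelian Polish groups are all Haar meager sets strongly Haar meager?
\end{question}

The other problem left open there is \cite[Problem 3]{Da}, together with its version for finite unions \cite[Questions 6.3 and 6.4]{ENPV}; see also \cite[Section 4.7]{EN}.

\begin{question}[Darji; Elekes--Nagy--Po\'or--Vidny\'anszky]\label{qideal}
Is the family of strongly Haar meager sets closed under countable unions, or at least under finite unions?
\end{question}

To our knowledge, Question~\ref{qideal} has not been answered in any group where the two notions differ. For the much smaller family of Haar-finite subsets of $\R$, Kwela \cite{Kw} showed that closure under finite unions fails. Those sets are of no help here, since in $\R$ the strongly Haar meager sets are just the meager ones.

Our main result strengthens Theorem~\ref{enpv} in two ways. It applies to every abelian Polish group in which a counterexample can exist, and the counterexample is a union of two strongly Haar meager sets.

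\begin{theorem}\label{main}
Let $G$ be an abelian Polish group with a compact subset that lies in no locally compact subgroup. Then there are disjoint $G_\delta$ sets $A,B\subseteq G$ and Cantor sets $C,D\subseteq G$ such that
\begin{enumerate}
\item for every $g\in G$, the set $(A+g)\cap C$ is nowhere dense in $C$ and the set $(B+g)\cap D$ is nowhere dense in $D$,
\item for every nonempty compact $K\subseteq G$ there is $g\in G$ such that $((A\cup B)+g)\cap K$ is comeager in $K$.
\end{enumerate}
Thus $A$ and $B$ are strongly Haar meager, while $A\cup B$ is a Haar meager $G_\delta$ set that is not strongly Haar meager.
\end{theorem}

This leads to complete answers to Questions~\ref{qgroups} and~\ref{qideal}.

\begin{theorem}\label{char}
For an abelian Polish group $G$ the following are equivalent:
\begin{enumerate}
\item every Haar meager set is strongly Haar meager,
\item the strongly Haar meager sets form a $\sigma$-ideal,
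\item the union of any two strongly Haar meager $G_\delta$ sets is strongly Haar meager,
\item $G$ has a closed hull-compact subgroup $H$ such that $G/H$ is locally compact,
\item every compact subset of $G$ lies in a locally compact subgroup.
\end{enumerate}
\end{theorem}

\begin{example}
Locally compact subgroups are closed. So Theorem~\ref{main} applies as soon as the closed subgroup generated by some compact set is not locally compact.
\begin{enumerate}
\item In $\Z^\omega$, take $\{0,1\}^\omega$.
\item In $\R^\omega$ or in an infinite-dimensional separable Banach space, take $\bigcup_n[0,1]v_n$, where $v_n\to0$ are linearly independent vectors.
\item In the measure algebra of $[0,1]$, with symmetric difference as the operation, take $\emptyset$ and the dyadic intervals. This group has exponent $2$, so elements of infinite order are not needed.
\end{enumerate}
\end{example}

The sets $A$ and $B$ cannot both be $F_\sigma$, because Haar meager $F_\sigma$ sets are strongly Haar meager \cite[Theorem 5.7]{ENPV}.

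We keep the overall plan of \cite{ENPV}: move all compact sets away from each other (Section~\ref{secapart}), then delete a relatively meager part of each. In \cite{ENPV} the meagerness of the deleted part comes from the order of $\Z$. We use instead a null sequence whose sums leave every compact set while staying close to $0$. In Section~\ref{secescape} we show that such a sequence exists whenever (4) of Theorem~\ref{char} fails. From it we build the two witness sets in Section~\ref{secwitness}. In Section~\ref{secmain} we split what remains of each compact set into two parts, one for each witness.

\section{Preliminaries}

Throughout, $G$ is an abelian Polish group with a fixed compatible invariant metric. Such a metric is automatically complete. We write $\norm{x}$ for the distance of $x$ from $0$ and put $U(r)=\{x:\norm{x}<r\}$. If $H$ is a closed subgroup, then $G/H$ is a Polish group with $\norm{x+H}=\inf_{h\in H}\norm{x+h}$, and $\pi$ denotes the quotient map. If $G$ is not locally compact, then no ball $U(r)$ is totally bounded.

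The nonempty compact subsets of $G$ form a Polish space $\K(G)$ in the Vietoris topology. A \emph{Cantor set} is a homeomorphic copy of $\{0,1\}^\omega$. We use standard results from \cite{Ke}, such as the Kuratowski--Ulam theorem and the following.

\begin{fact}[{\cite[13.1--13.5]{Ke}}]\label{refine}
Given countably many Borel subsets of a Polish space, there is a finer zero-dimensional Polish topology in which all of them are clopen.
\end{fact}

Suppose that $F_n\in\K(G)$ and $\sum_n\max_{x\in F_n}\norm{x}<\infty$. Then summation is a continuous map $\prod_nF_n\to G$. We denote its compact image by $\sum_nF_n$.

\begin{fact}\label{sums}
Every compact $K\subseteq G$ is contained in a set $\sum_nF_n$, where each $F_n$ is finite and $F_n\subseteq U(2^{-n})$ for $n\ge1$. Consequently, if $H$ is a closed subgroup, then every compact subset of $G/H$ is contained in the image of a compact subset of $G$.
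\end{fact}

\begin{proof}
Choose nonempty finite sets $\Phi_n$ with $K\subseteq\Phi_n+U(2^{-n-2})$. Put $F_0=\Phi_0$ and $F_n=((\Phi_n-\Phi_{n-1})\cap U(2^{-n}))\cup\{0\}$ for $n\geq 1$. Each point of $K$ is then a telescoping sum of the required form. For the second statement, apply the first one in $G/H$ and lift each $F_n$ to a finite set obeying the same bound.
\end{proof}

\begin{fact}\label{lcwitness}
Let $L$ be a locally compact subgroup of $G$. If $X\subseteq G$ is Borel and $(X+g)\cap L$ is meager in $L$ for every $g\in G$, then $X$ is strongly Haar meager.
\end{fact}

\begin{proof}
The closure of a nonempty relatively compact open subset of $L$ is a witness set.
\end{proof}

\section{Moving the compact sets away from each other}\label{secapart}

Using ideas of Solecki \cite{So1,So2}, Elekes and Vidny\'anszky \cite[Proposition 3.5]{EV} chose pairwise disjoint translates of all compact sets in a Borel way. In $\Z^\omega$ this can be done so as to give a closed embedding \cite[Theorem 3.1]{ENPV}. We need a closed embedding in a general group, and we obtain it by a variation of the argument in \cite{EV}.

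\begin{lemma}\label{apart}
Suppose that $G$ is not locally compact and $0\in D\in\K(G)$. Give $\K(G)$ a zero-dimensional Polish topology $\tau$ finer than the Vietoris topology, and let
\[Z=\{(K,x):x\in K\}\subseteq(\K(G),\tau)\times G.\]
Then there is a map $t:\K(G)\to G$ such that
\begin{enumerate}
\item the sets $K+D+t(K)$, $K\in\K(G)$, are pairwise disjoint,
\item $T(K,x)=x+t(K)$ is a homeomorphism from $Z$ onto a closed subset of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_0=1$. Choose $0<\delta_{n+1}\le\delta_n/2$ so that $U(\delta_n)$ cannot be covered by finitely many translates of $U(7\delta_{n+1})$. Fix a complete metric for $\tau$.

For a finite $\Phi\subseteq G$, the condition $K+D\subseteq\Phi+U(\delta_{n+1})$ is open in $K$. Every $K$ satisfies it for some $\Phi$. Hence there are countable partitions $\mathcal P_n$ of $\K(G)$ into nonempty $\tau$-clopen sets of diameter at most $2^{-n}$, each refining the previous one, and finite sets $\Phi_{n,P}$ such that
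\[K+D\subseteq\Phi_{n,P}+U(\delta_{n+1})\qquad\text{whenever }K\in P\in\mathcal P_n.\]

Starting with $t_{-1}=0$, we define maps $t_n:\K(G)\to G$ which take a constant value $t_n(P)$ on each $P\in\mathcal P_n$. Given $t_{n-1}$, list $\mathcal P_n$ as $P_0,P_1,\dots$. Choose successively $t_n(P_j)\in t_{n-1}(P_j)+U(\delta_n)$ so that
\[\dist\big(\Phi_{n,P_j}+t_n(P_j),\ \Phi_{n,P_i}+t_n(P_i)\big)\ge7\delta_{n+1}\qquad\text{for all }i<j.\]
This is possible, as the forbidden values are covered by finitely many translates of $U(7\delta_{n+1})$.

The maps $t_n$ converge uniformly to a $\tau$-continuous map $t$, and $\norm{t(K)-t_n(K)}\le2\delta_{n+1}$. So if $K$ and $K'$ belong to different members of $\mathcal P_n$, then
\[\dist\big(K+D+t(K),\ K'+D+t(K')\big)\ge7\delta_{n+1}-2\cdot3\delta_{n+1}=\delta_{n+1}.\]
This proves (1) and shows that the continuous map $T$ is injective.

Suppose that $T(K_j,x_j)\to y$. By the last inequality, for each $n$ the sets $K_j$ eventually belong to a single member of $\mathcal P_n$. Hence they $\tau$-converge to some $K$. Then $x_j\to y-t(K)$, and this point belongs to $K$. Thus $(K_j,x_j)$ converges in $Z$, which proves (2).
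\end{proof}

\section{Finding an escaping set}\label{secescape}

In this section we turn the global hypothesis of Theorem~\ref{main} into a local one.

\begin{definition}
A \emph{step set} is a set $S\subseteq G$ such that $0\in S=-S$ and $S\setminus U(r)$ is finite for every $r>0$. Step sets are countable and compact.

For any $S\subseteq G$, an \emph{$S$-walk} is a finite sequence $0=x_0,x_1,\dots,x_k$ whose \emph{steps} $x_{j+1}-x_j$ belong to $S$. Let $W(S,r)$ be the set of endpoints of the $S$-walks that lie entirely in $U(r)$.

A step set $S$ is \emph{escaping} if there is no $r>0$ for which $W(S,r)$ is totally bounded.
\end{definition}

For instance, in $\Z^\omega$ the unit vectors, their negatives and $0$ form an escaping set. Our aim is the following result.

\begin{theorem}\label{structure}
If $G$ has no escaping set, then $G$ has a closed hull-compact subgroup $H$ such that $G/H$ is locally compact.
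\end{theorem}

The outline of the proof is borrowed from the Gleason--Yamabe theory of locally compact groups (see \cite{Hi,Ta}). We pass to a quotient without small subgroups, and then obtain one-parameter subgroups as limits of progressions. In our situation local compactness is the conclusion, so we must work with a weaker compactness property.

Call $\rho>0$ a \emph{tame radius} for $G$ if $W(S,\rho)$ is totally bounded for every step set $S$.

\begin{claim}\label{tame}
If $G$ has no escaping set, then it has a tame radius.
\end{claim}

\begin{proof}
Otherwise, for every $n\ge1$ there is a step set $S_n$ such that $W(S_n,1/n)$ is not totally bounded. A walk in $U(1/n)$ has its steps in $U(2/n)$, so we may assume that $S_n\subseteq U(2/n)$. Then $\bigcup_nS_n$ is a step set, and it is escaping.
\end{proof}

In the next three statements $\rho$ is a tame radius for $G$, and
\[N_\delta=\overline{W(U(\delta),\rho)},\qquad N=\bigcap_{\delta>0}N_\delta.\]

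\begin{claim}\label{core}
The set $N$ is compact, contains $0$, and has the following properties.
\begin{enumerate}
\item If $\delta_i\to0$ and $x_i\in N_{\delta_i}$, then $\{x_i:i\in\omega\}$ is relatively compact and all cluster points of $(x_i)$ lie in $N$.
\item If $\gamma:[0,1]\to U(\rho)$ is continuous and $\gamma(0)\in N$, then $\gamma(1)\in N$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) For each $i$ choose a $U(\delta_i)$-walk in $U(\rho)$ that ends within $\delta_i$ of $x_i$. The steps of all these walks, their negatives and $0$ form a step set. So the endpoints form a totally bounded set, and hence so do the $x_i$. The cluster points lie in $N$ because the sets $N_\delta$ are closed and shrink as $\delta$ decreases. Since (1) applies to every sequence in $N$, the set $N$ is compact.

(2) Given $\delta>0$, take a $U(\delta)$-walk in $U(\rho)$ that ends in $\gamma(0)+U(\delta)$. For large $m$ it can be continued by $\gamma(0),\gamma(1/m),\dots,\gamma(1)$. Thus $\gamma(1)\in N_\delta$.
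\end{proof}

Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. A sequence $(x_i)$ in a compact metric space has a limit $\ulim x_i$ along $\mathcal U$, and this limit is a cluster point. Recall that a group has \emph{no small subgroups} if some neighborhood of $0$ contains no nontrivial subgroup.

\begin{lemma}\label{nss}
There is a closed subgroup $H$ such that $\norm{h}\le\rho/2$ for all $h\in H$ and $G/H$ has no small subgroups.
\end{lemma}

\begin{proof}
Suppose not. For $0<\eta\le\rho/4$ we define a strictly increasing transfinite sequence of closed subgroups $H_\alpha$. Let $H_0=\{0\}$, and at limit stages take the closure of the union. If all elements of $H_\alpha$ have norm at most $\rho/2$, then the open $\eta$-ball of $G/H_\alpha$ contains a nontrivial subgroup. So there is $x_\alpha\in U(\eta)\setminus H_\alpha$ with $\Z x_\alpha\subseteq H_\alpha+U(\eta)$. Put
\begin{equation}\label{smallstep}
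H_{\alpha+1}=\overline{H_\alpha+\Z x_\alpha}\subseteq H_\alpha+U(2\eta).
\end{equation}
The recursion stops at some $\theta$ for which $H_\theta$ has an element of norm greater than $\rho/2$. This $\theta$ is a successor, so $H_\theta\subseteq U(\rho)$ by \eqref{smallstep}. The elements $x_\alpha\in U(\eta)$ generate a dense subgroup of $H_\theta$. Therefore $H_\theta\subseteq N_\eta$.

Do this for a sequence $\eta_i\to0$, and denote the chains by $(H^i_\alpha)_{\alpha\le\theta_i}$. For any sequence of subgroups $L_i\subseteq H^i_{\theta_i}$ put
\[\ulim L_i=\{\ulim y_i: y_i\in L_i\text{ for all }i\}.\]
By Claim~\ref{core}(1) these limits exist, and they form a subgroup contained in $N$. Hence the closure $M$ of $\ulim H^i_{\theta_i}$ is a compact group. It has an element of norm at least $\rho/2$, so it has a nontrivial continuous character $\chi$ with values in the unit circle.

Extend $|\chi-1|$ to a continuous function $u:G\to[0,2]$ by Tietze's theorem, and write $u^*(L)=\sup_{x\in L}u(x)$. For subgroups $L_i\subseteq H^i_{\theta_i}$ we have
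\begin{equation}\label{usup}
u^*(\ulim L_i)=\ulim u^*(L_i).
\end{equation}
Here $\le$ follows from the continuity of $u$. For $\ge$, choose $y_i\in L_i$ with $u(y_i)>u^*(L_i)-2^{-i}$.

Every nontrivial subgroup of the circle has a point with nonpositive real part. So for every subgroup $L$ of $M$,
\begin{equation}\label{gap}
u^*(L)=0\quad\text{or}\quad u^*(L)\ge\sqrt2.
\end{equation}
As $\chi$ is nontrivial, \eqref{usup} and \eqref{gap} show that $I=\{i:u^*(H^i_{\theta_i})>1\}$ belongs to $\mathcal U$. For $i\in I$ consider the least $\beta$ with $u^*(H^i_\beta)>1$. Since $u$ is continuous and $u(0)=0$, it is a successor $\alpha+1$. Let $L_i=H^i_\alpha$ and $L_i'=H^i_{\alpha+1}$. For $i\notin I$ let $L_i=L_i'=\{0\}$.

By \eqref{smallstep}, $\ulim L_i$ and $\ulim L'_i$ are the same group $L$. Applying \eqref{usup} to both sequences gives $1\le u^*(L)\le1$, which contradicts \eqref{gap}.
\end{proof}

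\begin{lemma}\label{lc}
If $G$ has no small subgroups, then $N$ is a neighborhood of $0$. In particular, $G$ is locally compact.
\end{lemma}

\begin{proof}
Choose $0<r<\rho$ such that $V=\{x:\norm{x}\le r\}$ contains no nontrivial subgroup. For $y\ne0$ let $k(y)$ be the least positive integer $k$ with $ky\notin V$, and let $k(0)=\infty$. If $y_i\to0$, then $k(y_i)\to\infty$. Conversely,
\begin{equation}\label{escapetime}
\text{if $\{y_i:i\in\omega\}$ is relatively compact and $k(y_i)\to\infty$, then $y_i\to0$,}
\end{equation}
because every cluster point generates a subgroup contained in $V$.

Suppose that $x_i\to0$ and $x_i\notin N$. The compact set $x_i-N$ misses $0$, so $k$ is bounded on it by \eqref{escapetime}. Choose $z_i\in N$ for which $k(x_i-z_i)$ is maximal, and put
\[y_i=x_i-z_i\neq0,\qquad k_i=k(y_i).\]
As $0\in N$, we have $k_i\ge k(x_i)\to\infty$. By \eqref{escapetime}, $y_i\to0$, and so $z_i\to0$. We may assume that $k_i\ge2$ for all $i$.

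If $|j|<k_i$, then $jy_i\in V\cap N_{2\norm{y_i}}$. Let $(j_i)$ be a sequence of integers with $j_i/k_i$ bounded. Then $j_i$ is a sum of a bounded number of integers of absolute value less than $k_i$. So $\ulim j_iy_i$ exists by Claim~\ref{core}(1). If $\ulim j_i/k_i=0$, then every multiple of this limit lies in $V$, so the limit is $0$. Since $k_i\to\infty$, it follows that
\[\varphi\big(\ulim j_i/k_i\big)=\ulim j_iy_i\]
gives a well-defined homomorphism $\varphi:\R\to G$. For $|s|<1$ we have $\varphi(s)\in V\cap N$. Hence $k(\varphi(s))\ge1/|s|$ for $s\ne0$, and \eqref{escapetime} shows that $\varphi$ is continuous.

For large $i$ the path $s\mapsto z_i+\varphi(s/k_i)$, $s\in[0,1]$, stays in $U(\rho)$. By Claim~\ref{core}(2), $z_i+\varphi(1/k_i)\in N$. The choice of $z_i$ now gives $k(y_i-\varphi(1/k_i))\le k_i$. So for all large $i$ there is $1\le j_i\le k_i$ with
\[j_iy_i-\varphi(j_i/k_i)\notin V.\]
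But with $s=\ulim j_i/k_i$, the limit of the left side along $\mathcal U$ is $\varphi(s)-\varphi(s)=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Take a tame radius $\rho$ from Claim~\ref{tame} and a subgroup $H$ from Lemma~\ref{nss}.

By Fact~\ref{sums}, applied in $H$, each compact subset of $H$ lies in the closure of the group generated by a step set $S\subseteq H$. Since $H\subseteq U(\rho)$, that group equals $W(S,\rho)$, so its closure is compact. Thus $H$ is hull-compact.

Let $S'$ be a step set in $G/H$. Lift each element of $S'$ to an element of at most twice its norm, and add the negatives of the lifts. This gives a step set $S\subseteq G$ with $\pi(S)=S'$. An $S'$-walk in the open $\rho/2$-ball of $G/H$ lifts, step by step, to an $S$-walk in $H+U(\rho/2)\subseteq U(\rho)$. So $W(S',\rho/2)\subseteq\pi(W(S,\rho))$ is totally bounded. Thus $\rho/2$ is a tame radius for $G/H$. By Lemma~\ref{lc}, applied to $G/H$, this group is locally compact.
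\end{proof}

It remains to connect the conclusion of Theorem~\ref{structure} with locally compact subgroups.

\begin{lemma}\label{extension}
If $H$ is a closed hull-compact subgroup of $G$ and $G/H$ is locally compact, then every compact $K\subseteq G$ lies in a locally compact subgroup.
\end{lemma}

\begin{proof}
Let $L$ be the open subgroup of $G/H$ generated by a compact neighborhood of $0$ containing $\pi(K)$. A compactly generated locally compact abelian group is the product of some $\R^a\times\Z^b$ and a compact group \cite[Theorem 9.8]{HR}. So $L=Q+\Gamma$, where $Q$ is compact and $\Gamma$ is a closed discrete free abelian subgroup. Lifting a basis, we get a subgroup $\Gamma'$ of $G$ that $\pi$ maps bijectively onto $\Gamma$. By Fact~\ref{sums} there is a compact symmetric set $P\subseteq\pi^{-1}(L)$ with $K\cup\{0\}\subseteq P$ and $Q\subseteq\pi(P)$.

For $x,y\in P$ we can write $x+y=z+\gamma+h$ with $z\in P$, $\gamma\in\Gamma'$ and $h\in H$. Here $\pi(\gamma)$ lies in the compact set $\pi(P+P+P)$, so $\gamma$ belongs to a fixed finite set $F\subseteq\Gamma'$. Then $h$ belongs to the compact set $H\cap(P+P+P-F)$, which lies in a compact subgroup $M$ of $H$. It follows that $G_0=P+M+\Gamma'$ is a subgroup containing $K$.

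If $V$ is a compact neighborhood of $0$ in $G/H$, then $\pi^{-1}(V)$ meets $P+M+\gamma$ for only finitely many $\gamma\in\Gamma'$. So $G_0\cap\pi^{-1}(V)$ is a compact neighborhood of $0$ in $G_0$.
\end{proof}

\section{Construction of the witness sets}\label{secwitness}

In this section $S$ is a fixed escaping set. Then no ball is totally bounded, so $G$ is not locally compact and no compact set contains a ball.

We recursively choose numbers $r_n>0$ and elements $e_n\in U(r_n)$, starting with $r_0=1$, and we write
\[S_n=S\cap U(r_n),\qquad D_n=\{0\}\cup(e_n+S_n)\cup(-e_n+S_n),\qquad Y_n=\sum_{i<n}D_i,\]
with $Y_0=\{0\}$. All these sets are countable, compact and symmetric, and they contain $0$.

Given $r_n$ and $Y_n$, pick $e_n\in U(r_n)\setminus(Y_n+Y_n+S_n)$. The countable compact set $Y_{n+1}$ can be partitioned into finitely many compact pieces of diameter less than $2^{-n}$. Choose $0<r_{n+1}\le r_n/2$ so that the distance between any two pieces exceeds $8r_{n+1}$ and
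\begin{equation}\label{far}
\dist(e_n,\,Y_n+Y_n+S_n)>8r_{n+1}.
\end{equation}
Since $D_i\subseteq U(2r_i)$, all elements of $\sum_{i>n}D_i$ have norm at most $4r_{n+1}$.

\begin{definition}
Let $C=\sum_n\{0,e_n\}$ and $D=\sum_nD_n$.
\end{definition}

Note that $0\in C\subseteq D=-D$. A point of $D$ may have many expansions, but they all vanish at the same places:

\begin{claim}\label{zeros}
If $\sum_id_i=\sum_id_i'$ with $d_i,d'_i\in D_i$, and $d_n'=0$, then $d_n=0$.
\end{claim}

\begin{proof}
Otherwise $d_n=\pm e_n+s$ with $s\in S_n$, and
\[\pm e_n+s+\sum_{i<n}(d_i-d'_i)=\sum_{i>n}(d'_i-d_i).\]
The right side has norm at most $8r_{n+1}$. As $Y_n$ and $S_n$ are symmetric, this contradicts \eqref{far}.
\end{proof}

\begin{claim}\label{cantor}
The map $\varepsilon\mapsto\sum_n\varepsilon_ne_n$ is a homeomorphism from $\{0,1\}^\omega$ onto $C$. The set $D$ is also a Cantor set.
\end{claim}

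\begin{proof}
The map is continuous, and it is injective by Claim~\ref{zeros}.

The closed $4r_{n+1}$-neighborhoods of the pieces of $Y_{n+1}$ are pairwise disjoint and cover $D$. Their diameters tend to $0$ as $n\to\infty$, so $D$ is zero-dimensional. Given $\sum_id_i\in D$, replace $d_n$ by $e_n$ if $d_n=0$, and by $0$ otherwise. By Claim~\ref{zeros} this gives a different point of $D$, at distance less than $2r_n$. So the compact set $D$ has no isolated points.
\end{proof}

The next two lemmas describe configurations that must occur in nonmeager subsets of $C$ and of $D$.

\begin{lemma}\label{Cprop}
If $X\subseteq C$ is Borel and nonmeager in $C$, then there is $x\in X$ such that for all large $n$ at least one of $x+e_n$ and $x-e_n$ belongs to $X$.
\end{lemma}

\begin{proof}
Identify $C$ with $\{0,1\}^\omega$. The set $X$ is comeager in a cylinder determined by the first $m$ coordinates, for some $m$. For $n\ge m$, changing the $n$th coordinate is a homeomorphism $\sigma_n$ of this cylinder. So comeager many points $x$ of the cylinder satisfy $x\in X$ and $\sigma_n(x)\in X$ for all $n\ge m$. Finally, $\sigma_n(x)=x\pm e_n$.
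\end{proof}

\begin{lemma}\label{Dprop}
If $X\subseteq D$ is Borel and nonmeager in $D$, then there is $x\in X$ such that $x+D_n\subseteq\overline X$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $Q_n$ be the set of sums $\sum_id_i$ with $d_i\in D_i$ and $d_n=0$. Clearly $Q_n+D_n\subseteq D$. Since $e_n\notin S_n$, the set $D_n\setminus\{0\}=(e_n+S_n)\cup(-e_n+S_n)$ is compact. By Claim~\ref{zeros}, $D\setminus Q_n$ consists of the sums with $d_n\ne0$, so it is compact too. Thus $Q_n$ is open in $D$. Every point of $D$ is within $2r_n$ of $Q_n$. Hence $\bigcup_{n\ge m}Q_n$ is dense and open in $D$ for every $m$.

Take a nonempty relatively open $O\subseteq D$ in which $X$ is comeager. By the Baire category theorem, some $x\in X\cap O$ belongs to $Q_n$ for infinitely many $n$. For all large such $n$,
\[x+D_n\subseteq D\cap(x+U(2r_n))\subseteq O\subseteq\overline X.\qedhere\]
\end{proof}

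\section{Construction of the two sets and proofs of the main results}\label{secmain}

We first work under the local hypothesis.

\begin{theorem}\label{construction}
If $G$ has an escaping set, then there are disjoint $G_\delta$ sets $A,B$ and Cantor sets $C,D$ satisfying {\upshape(1)} and {\upshape(2)} of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
We use the objects from Section~\ref{secwitness}. For $K\in\K(G)$ let
\[M_n(K)=\{x:x+S_n\subseteq K\},\qquad E_n(K)=\{x:x+D_n\subseteq K\}.\]
These are closed subsets of $K$. By the definition of $D_n$,
\begin{equation}\label{both}
x\in E_n(K)\quad\Longrightarrow\quad x+e_n\in M_n(K)\ \text{ and }\ x-e_n\in M_n(K).
\end{equation}

\begin{claim}\label{nwd}
$M_n(K)$ is nowhere dense in $K$.
\end{claim}

\begin{proof}
Otherwise $K\cap(x+U(r))\subseteq M_n(K)$ for some $x\in K$ and $0<r\le r_n/2$. Let $w_0,\dots,w_k$ be an $S$-walk in $U(r)$. Its steps lie in $S\cap U(2r)\subseteq S_n$. If $x+w_j\in K$, then $x+w_j\in M_n(K)$, and therefore $x+w_{j+1}\in K$. By induction $x+w_k\in K$. So $x+W(S,r)\subseteq K$, which is impossible because $S$ is escaping.
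\end{proof}

We will discard the sets $M_n(K)$ and divide the remaining points according to whether they lie in $E_n(K)$ for infinitely many $n$. To get $G_\delta$ sets we discard slightly more.

Let $I_n(K)$ be the interior of $E_n(K)$ relative to $K$. Let $J(K)$ be the set of points of $K$ with a neighborhood that meets $I_n(K)$ for only finitely many $n$. Define
\[A_K=\Big(\bigcap_m\bigcup_{n\ge m}I_n(K)\Big)\setminus\bigcup_nM_n(K),\qquad
B_K=J(K)\setminus\bigcup_n\big(E_n(K)\setminus I_n(K)\big).\]
A point of $A_K$ lies in $E_n(K)$ for infinitely many $n$, and a point of $B_K$ does so for only finitely many $n$. In particular, these two Borel sets are disjoint.

\begin{claim}\label{large}
$A_K\cup B_K$ is comeager in $K$.
\end{claim}

\begin{proof}
Put $O_m=\bigcup_{n\ge m}I_n(K)$. The sets $M_n(K)$, $E_n(K)\setminus I_n(K)$ and $\overline{O_m}\setminus O_m$ are nowhere dense in $K$. Let $x\in K$ avoid all of them. If $x\in O_m$ for every $m$, then $x\in A_K$. Otherwise $x\notin\overline{O_m}$ for some $m$, so $x\in J(K)$ and hence $x\in B_K$.
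\end{proof}

\begin{claim}\label{small}
For every $g\in G$, the set $(A_K+g)\cap C$ is meager in $C$ and the set $(B_K+g)\cap D$ is meager in $D$.
\end{claim}

\begin{proof}
Suppose that the first set is nonmeager. By Lemma~\ref{Cprop} there is $x\in A_K$ such that for all large $n$ one of the points $x\pm e_n$ lies in $A_K$. But $x\in E_n(K)$ for infinitely many $n$. For these $n$, both points lie in $M_n(K)$ by \eqref{both}, and hence outside $A_K$. This is a contradiction.

Suppose that the second set is nonmeager. Its closure is contained in $K+g$. So Lemma~\ref{Dprop} gives $x\in B_K$ such that $x+D_n\subseteq K$, that is, $x\in E_n(K)$, for infinitely many $n$. This is again a contradiction.
\end{proof}

Let $Z=\{(K,x)\in\K(G)\times G:x\in K\}$. By the \emph{graph} of an assignment $K\mapsto X_K\subseteq K$ we mean the set $\{(K,x):x\in X_K\}\subseteq Z$.

\begin{claim}\label{gdelta}
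There is a zero-dimensional Polish topology $\tau$ on $\K(G)$, finer than the Vietoris topology, for which the graphs of $K\mapsto A_K$ and $K\mapsto B_K$ are $G_\delta$ in $Z$.
\end{claim}

\begin{proof}
In the Vietoris topology the relation $x+y\in K$ is closed in $(K,x)$ for each fixed $y$. So the graphs of $M_n$ and $E_n$ are closed. Fix a countable base $\mathcal V$ of $G$, and for $V\in\mathcal V$ let
\begin{align*}
\mathcal X_{V,n}&=\{K:K\cap V\subseteq E_n(K)\},\\
\mathcal Y_V&=\{K:V\cap I_n(K)=\emptyset\text{ for all large }n\}.
\end{align*}
We have $K\notin\mathcal X_{V,n}$ if and only if $x+d\notin K$ for some $x\in K\cap V$ and $d\in D_n$. This persists under small changes of $K$ in the Hausdorff metric, so $\mathcal X_{V,n}$ is closed. Next, $V$ meets $I_n(K)$ if and only if some $V'\in\mathcal V$ satisfies $K\in\mathcal X_{V',n}$ and $K\cap V\cap V'\neq\emptyset$. So $\mathcal Y_V$ is Borel.

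By Fact~\ref{refine}, choose $\tau$ making all the sets $\mathcal X_{V,n}$ and $\mathcal Y_V$ clopen. The graphs of $I_n$ and $J$ are
\[Z\cap\bigcup_{V\in\mathcal V}(\mathcal X_{V,n}\times V)\qquad\text{and}\qquad Z\cap\bigcup_{V\in\mathcal V}(\mathcal Y_V\times V),\]
so they are now open in $Z$. The claim follows from the formulas for $A_K$ and $B_K$.
\end{proof}

Apply Lemma~\ref{apart} to $\tau$ and $D$, and define
\[A=\bigcup_{K\in\K(G)}(A_K+t(K)),\qquad B=\bigcup_{K\in\K(G)}(B_K+t(K)).\]
These are the images of two disjoint $G_\delta$ subsets of $Z$ under the closed embedding $T$. So they are disjoint $G_\delta$ subsets of $G$. By Claim~\ref{large}, statement (2) of Theorem~\ref{main} holds with $g=-t(K)$.

To check (1), let $g\in G$. If $K+t(K)+g$ meets $D$, then $-g\in K+D+t(K)$, since $D=-D$. By Lemma~\ref{apart}(1) this happens for at most one $K$. As $C\subseteq D$, Claim~\ref{small} shows that $(A+g)\cap C$ is meager in $C$ and $(B+g)\cap D$ is meager in $D$. A meager $G_\delta$ subset of a compact metric space is nowhere dense, so (1) follows.
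\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{structure} and Lemma~\ref{extension}, $G$ has an escaping set. Take $A,B,C,D$ from Theorem~\ref{construction}. By (1), $A$ and $B$ are strongly Haar meager. By (2), no superset of $A\cup B$ has a witness set.

Let $f:C\times D\to G$ be addition. By (1) and the Kuratowski--Ulam theorem, $f^{-1}(A+g)$ and $f^{-1}(B+g)$ are meager for every $g$. So $f$ is a witness function for $A\cup B$.
\end{proof}

The sets $f^{-1}((A\cup B)+g)$ are meager and $G_\delta$, hence nowhere dense. So, like the example in \cite{ENPV}, the set $A\cup B$ is even Haar nowhere dense.

\begin{proof}[Proof of Theorem~\ref{char}]
(1)$\Rightarrow$(2) holds because the Haar meager sets form a $\sigma$-ideal, and (2)$\Rightarrow$(3) is trivial. If (3) holds, then $G$ has no escaping set by Theorem~\ref{construction}, so (4) holds by Theorem~\ref{structure}. Lemma~\ref{extension} gives (4)$\Rightarrow$(5).

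The implication (5)$\Rightarrow$(1) is the extension of Theorem~\ref{bgjs} noted in \cite{ENPV}. We include the argument for completeness. Let $X$ be a Borel set and $f:K\to G$ a continuous map on a nonempty compact metric space such that all the sets $f^{-1}(X+g)$ are meager. Let $L$ be a locally compact subgroup containing $f(K)$. For $g\in G$, consider the Borel set
\[\{(z,y)\in K\times L:f(z)+y\in X+g\}.\]
Its section at every $y$ is meager in $K$. By the Kuratowski--Ulam theorem, its section at some $z$ is meager in $L$. Since $f(z)\in L$, this means that $(X+g)\cap L$ is meager in $L$. Now apply Fact~\ref{lcwitness}.
\end{proof}

\section{Open questions}

Since the strongly Haar meager sets need not form an ideal, one can ask which ideal they generate. In many groups, including all nonzero separable Banach spaces, it is the whole ideal of Haar meager sets.

\begin{proposition}
Let $G=L\times G'$, where $L$ and $G'$ are abelian Polish groups and $L$ is locally compact and not discrete. Then every Haar meager subset of $G$ is a union of two strongly Haar meager sets.
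\end{proposition}

\begin{proof}
It suffices to consider a Borel Haar meager set $X$. By \cite[Proposition 3]{DV} it has a witness function $f=(f_1,f_2)$ defined on $\{0,1\}^\omega$. Let $Y$ be the set of those $y\in G'$ for which $\{x\in L:(x,y)\in X\}$ is nonmeager in $L$. This set is Borel by \cite[Theorem 16.1]{Ke}, and $X\setminus(L\times Y)$ is strongly Haar meager by Fact~\ref{lcwitness}.

For $b\in G'$, the Borel set $\{(z,x):(f_1(z)+x,\,f_2(z)-b)\in X\}$ has a meager section at every $x\in L$. By the Kuratowski--Ulam theorem, $f_2(z)-b\notin Y$ for comeager many $z$. Choose an embedding $\iota:\{0,1\}^\omega\to L$. Then $(\iota,f_2)$ is an injective witness function for $L\times Y$, so its image is a witness set for $X\cap(L\times Y)$.
\end{proof}

This argument does not apply to $\Z^\omega$, and we do not know the answer to the following.

\begin{question}
Is every Haar meager subset of $\Z^\omega$ a union of finitely many, or at least countably many, strongly Haar meager sets?
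\end{question}

Both notions are also defined in nonabelian Polish groups, using two-sided translates (see \cite{EN}). Our proofs use commutativity throughout.

\begin{question}
In which nonabelian Polish groups do the strongly Haar meager sets form an ideal? Do they in the group of all permutations of $\omega$?
\end{question}

\end{document}
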